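\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Nr}{\mathrm{Nr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\E}{\mathbb{E}}
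\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\tf}{\widetilde{F}}
\newcommand{\bs}{\backslash}
\newcommand{\tw}[1]{{}^\tau\!#1}

\begin{document}

\title[Genus formula for division algebras of arbitrary degree]{Genus formula for modular curves attached to division algebras of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach modular curves to central division algebras of any degree
over any global function field, and we compute their genus at every
level prime to the discriminant. For quaternion algebras over
$\F_q(T)$ the result is Papikian's genus formula for modular curves
of $\cD$-elliptic sheaves. We also show that, as the discriminant
grows, the ratio of the number of rational points to the genus tends
to the Bassa-Beelen-Garcia-Stichtenoth bound.
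\end{abstract}

\maketitle

\section{Introduction}

The modular curves of $\cD$-elliptic sheaves of Laumon, Rapoport and
Stuhler \cite{LRS} are the Shimura curves of function field
arithmetic. Papikian \cite{Pap} computed their genus for quaternion
division algebras over $\F_q(T)$. He deduced that their reductions
attain the Drinfeld-Vladut bound when the discriminant grows.

For an algebra of degree $d>2$ the moduli spaces of \cite{LRS} have
dimension $d-1$, and attention has turned to Betti numbers
\cite{PapCrelle}, to Euler characteristics of quotients of buildings
\cite{PapPAMS}, and to the related count of local systems \cite{DF}.
In this paper we show that the genus formula itself extends to every
degree. Let $D$ be a central division algebra of degree $d$ over a
global function field $F$. Assume that the set $R$ of its ramified
places has at least three elements, and that $D$ remains a division
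algebra at a place $o$. We define smooth projective \textit{curves}
over the field with $q_o^d$ elements, which classify shtukas for $D$
with a single leg fixed at $o$. For $d=2$ they include the reductions
of the curves of \cite{Pap} (Proposition \ref{propD2}). Our main
result, Theorem \ref{thmGen}, gives their genus for all such $F$ and
$D$ and for every level subgroup prime to $R$. If $d$ is prime and
there is no level, it reads
\begin{multline}\label{eqPrime}
2g-2=\left(\frac1{q_o^r-1}+\frac1{q_o^s-1}\right)
\prod_{i=1}^{d-1}\Big(\zeta_F(-i)\prod_{x\in R}(q_x^i-1)\Big)\\
-\wp\cdot d^{\#R-2}\cdot\frac{q^d-q}{q^d-1}\cdot\frac{h_d}{h_1}.
\end{multline}
Here $d=r+s$ is a partition determined by the invariant of $D$ at
$o$, the $h_m$ are class numbers, and $\wp\in\{0,1\}$. The proof in
\cite{Pap} rests on rigid-analytic uniformization. We use instead a
Hasse invariant and a Kodaira-Spencer isomorphism.

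The asymptotic theorem of \cite{Pap} extends as well, from fields of
square order to all non-prime finite fields (Theorem \ref{thmAsy}).
The limit is the harmonic mean of $q_o^r-1$ and $q_o^s-1$. This is the
lower bound for Ihara's constant obtained from recursive towers by
Bassa, Beelen, Garcia and Stichtenoth \cite{BBGS}, and by Zink
\cite{Zink} over $\F_{p^3}$; we do not improve that bound. We do not
treat $\#R=2$. For $d=2$ this is the non-compact case of Drinfeld
modular curves \cite{GekelerLNM}, which the genus formula of
\cite{Pap} also excludes.

Section \ref{SecNot} fixes the notation. In Section \ref{SecMod} we
construct the curves. In Section \ref{SecFin} we study their points
over finite fields, find their components, and count the points with
extra automorphisms. Section \ref{SecGen} contains the genus formula,
and Section \ref{SecAsy} the application to curves with many points.

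\section{Notation}\label{SecNot}

Let $C$ be a smooth, projective, geometrically irreducible curve over
the field $\F_q$ of characteristic $p$, with function field $F$ and
adele ring $\A$. For a place $x$, the completed local ring is $\cO_x$,
its fraction field is $F_x$, and $q_x=q^{\deg(x)}$. Put
$C^{(m)}=C\otimes\F_{q^m}$. Let $F^{(m)}$ be its function field,
$\zeta_m$ its zeta function, and $h_m=\#\Pic^0(C^{(m)})$.

Let $D$ be a central division algebra of dimension $d^2$ over $F$,
$d\geq2$, with reduced norm $\Nr$. Let $e_x$ be the index of
$D_x=D\otimes_FF_x$, and let $R=\{x: e_x>1\}$. Fix a sheaf $\cD$ of
maximal $\cO_C$-orders in $D$, and let $\fP_x$ be the radical of the
completion $\cD_x$. \textit{We assume throughout that $\#R\geq3$, and
we fix a place $o$ with $e_o=d$.} The invariants of $D$ add up to
zero, so for $m\in\Z$
\begin{equation}\label{eqRec}
e_x\mid m\ \text{ for all }x\neq o\quad\Longrightarrow\quad d\mid m.
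\end{equation}

Put $\delta=\deg(o)$, $Q=q_o$ and $n=d\delta$. Write
$\cD_o=\kappa[[\Pi]]$, where $\kappa$ is a field with $q^n$ elements,
$\Pi^d=\varpi$ is a uniformizer of $\cO_o$, and $\Pi a=a^{Q^r}\Pi$ for
$a\in\kappa$. The integer $0<r<d$ is prime to $d$, and every such
integer occurs for some $D$. Put
$$
s=d-r,\qquad \rho=\frac1{Q^r-1}+\frac1{Q^s-1}.
$$
Let $k$ be an algebraic closure of $\kappa$.

The letter $I$ denotes a finite closed subscheme of $C-R$. We identify
the units of $\cD_I=\cD\otimes\cO_I$ with $\GL_d(\cO_I)$, and let
$\cK_I$ be the kernel of $\prod_x\cD_x^\times\to\cD_I^\times$. The
group of line bundles on $C$ trivialized along $I$ is $\Pic_I(C)$. The
\textit{mass} of a groupoid is the sum of $1/\#\Aut$ over its
isomorphism classes.

\section{$\cD$-shtukas and their moduli schemes}\label{SecMod}

Let $S$ be a $\kappa$-scheme with $q$-th power Frobenius $\Frob_S$.
Let $E$ be a right $\cD\boxtimes\cO_S$-module on $C\times_{\F_q}S$
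which is a vector bundle, and put
$\tw{E}=(\mathrm{Id}\times\Frob_S)^\ast E$. The completion of $E$
along $o\times S$ is a sum $\bigoplus_{i\in\Z/n}E_i$, where
$a\in\kappa\subset\cD_o$ acts on $E_i$ as the scalar
$a^{q^i}\in\cO_S$. We have $E_i\Pi\subset E_{i+r\delta}$ and
$(\tw{E})_i=\tw{(E_{i-1})}$. Put
$$
L_i(E)=E_i/E_{i-r\delta}\Pi,\qquad E^\flat=\ker(E\to L_0(E)).
$$
Thus $E^\flat$ is obtained from $E$ by replacing $E_0$ with
$E_{-r\delta}\Pi$. It is a vector bundle, and its formation commutes
with base change. If $E$ is locally free of rank one over
$\cD\boxtimes\cO_S$, then the $L_i(E)$ are line bundles on $S$, and
$L_i(\tw{E})=L_{i-1}(E)^{q}$.

\begin{defn}
In this paper, a \textit{$\cD$-shtuka} over $S$ is a pair $(E,t)$,
where $E$ is a locally free right $\cD\boxtimes\cO_S$-module of rank
one and
$$
t:(\tw{E})^\flat\overset{\sim}{\longrightarrow}E^\flat
$$
is an isomorphism of $\cD\boxtimes\cO_S$-modules. A \textit{level-$I$
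structure} is a $\cD$-linear isomorphism
$\iota:\cD_I\boxtimes\cO_S\to E|_{I\times S}$ with
$t\circ\tw{\iota}=\iota$. We denote by $X_I$ the stack over $\kappa$
of $\cD$-shtukas with level-$I$ structure.
\end{defn}

In group-theoretic terms, the relative position of $E$ and $\tw{E}$ at
$o$ is bounded by a simple affine reflection. Shtukas with legs at
ramified places, bounded by coweights, are studied in \cite{CKP}.

Given $(E,t)$, put $A=L_0(E)$, $B=L_{r\delta}(E)$ and
$W=L_{r\delta}(E^\flat)$. The map $t$ gives
$L_{i-1}(E)^q\cong L_i(E)$ for $i\neq0,r\delta$. Hence
$L_{r\delta}(\tw{E})\cong A^{Q^r}$ and $L_0(\tw{E})\cong B^{Q^s}$, and
$E$ and $\tw{E}$ give exact sequences
\begin{equation}\label{eqW}
0\to A\to W\to B\to0,\qquad 0\to B^{Q^s}\to W\to A^{Q^r}\to0.
\end{equation}
The module $E$ is recovered from $E^\flat$ and the subbundle
$A\subset W$. The composition $A\to W\to A^{Q^r}$ is a section of
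$A^{Q^r-1}$, the \textit{Hasse invariant}. It vanishes if and only if
$t$ extends to an isomorphism $\tw{E}\cong E$. A $\cD$-shtuka over a
field is \textit{supersingular} in this case, and \textit{ordinary}
otherwise.

By Drinfeld's descent lemma \cite[I.3]{Laf}, the stack of pairs
$(E,\tw{E}\cong E)$ is the constant stack given by the locally free
$\cD$-modules of rank one on $C$. So the zero locus of the Hasse
invariant on $X_I$ is reduced, and its points, which are all defined
over $\kappa$, form the set
$$
\fS_I=D^\times\bs D^\times(\A)/\cK_I.
$$

For a $\cD$-shtuka over a field we write $V$ for the generic fibre of
$E$, and $\varphi$ for the semilinear map $v\mapsto t(\tw{v})$ of $V$.

\begin{lem}\label{lemInv}
Let $M$ be a $\cD\otimes k$-module on $C\otimes k$ which is a vector
bundle. Its rank is $md$ for an integer $m$. If the completions of $M$
and $\tw{M}$ at a place $x$ of $F$ are isomorphic, then $e_x\mid m$.
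\end{lem}
\begin{proof}
The first claim holds because $D\otimes k$ is central simple of degree
$d$. An isomorphism at $x$ is a Frobenius-semilinear bijection of the
completion. Its invariants form a $\cD_x$-module of rank $md$ over
$\cO_x$, and the simple $D_x$-module has dimension $de_x$.
\end{proof}

\begin{lem}\label{lemSimple}
For a $\cD$-shtuka over $k$, no proper non-zero subspace of $V$ is
stable under $D$ and $\varphi$. The ring $\End(E,t)$ is a finite
field.
\end{lem}
\begin{proof}
If $U$ is a stable subspace, apply Lemma \ref{lemInv} to $E\cap U$ at
all $x\neq o$, and use (\ref{eqRec}). It follows that the finite ring
$\End(E,t)$ has no zero divisors.
\end{proof}

\begin{thm}\label{thmMod}
The stack $X_I$ is a $\GL_d(\cO_I)$-torsor over $X_\emptyset$. It is
smooth of pure dimension one, and $\Omega^1\cong A\otimes B^{-1}$. The
reduced norm defines a locally constant map $\Nr:X_I\to\Pic_I(C)$. If
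$I\neq\emptyset$, each fibre $X_{I,c}$ of this map is a projective
curve.
\end{thm}
\begin{proof}
The stack of modules $E$ is algebraic and locally of finite type
\cite[I.2]{Laf}, hence so is $X_I$. The first claim follows from
Lang's theorem.

Let $S\subset S'$ be a square-zero thickening of affine schemes with
ideal $\mathcal J$, and let $(E,t)$ be given over $S$. Since
$\Frob_{S'}$ factors through $S$, the module $\cF=\tw{E'}$ is the same
for all liftings $E'$ of $E$, and is defined in terms of $E$ alone. To
lift $(E,t)$ we must take $E'^\flat=\cF^\flat$ and lift $A\subset W$
to a line subbundle of $L_{r\delta}(\cF^\flat)$. So liftings exist,
have no non-trivial automorphisms, and form a torsor under
$\Hom(A,B)\otimes\mathcal J$. This proves the second claim.

Pushing out $E$ along the reduced norm gives a line bundle $\Nr(E)$,
trivialized along $I\times S$. Outside $o$ we have an isomorphism
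$\Nr(t):\tw{\Nr(E)}\to\Nr(E)$, whose $d$-th power is $\det(t)$. The
latter has no zero or pole, because $E/E^\flat$ and
$\tw{E}/(\tw{E})^\flat$ are line bundles on the same divisor. As $X_I$
is smooth, $\Nr(t)$ is an isomorphism everywhere. Hence $\Nr(E)$ lies
in the Frobenius-fixed locus of the generalized Picard scheme, which
is the discrete group $\Pic_I(C)$.

Let $(E,t)$ be defined over $k$, and let $M$ be a proper step of the
Harder-Narasimhan filtration of the vector bundle $E$. If the gap
between the slopes at $M$ exceeds a constant depending only on $\cD$
and $o$, then the maps $M\otimes\cD\to E/M$ and $\tw{M}(-o)\to E/M$
vanish. This contradicts Lemma \ref{lemSimple}. Since $c$ determines
$\deg E$, it follows that $X_{I,c}$ is of finite type. Let
$I\neq\emptyset$. If an automorphism $a$ preserves a level structure,
then $a-1$ is not invertible, so $a=1$ by Lemma \ref{lemSimple}. Thus
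$X_{I,c}$ is an algebraic space of dimension one.

It remains to check the valuative criterion of properness for a
$\cD$-shtuka $(E,t)$ over $K=k((u))$. The lattice used below is
Drinfeld's \cite{Dr}, and the idea of excluding degenerations by local
invariants is taken from Lau \cite{Lau}. Give the function field of
$C\otimes K$ the Gauss absolute value, and let $|\cdot|$ be the norm
on $V$ defined by a basis. The ratio $|\varphi v|/|v|^q$ is bounded
above and below. Therefore
$$
\|v\|=\lim_{j\to\infty}|\varphi^jv|^{1/q^j}
$$
is an equivalent norm. It is independent of the basis, invariant under
$D^\times$, and satisfies $\|\varphi v\|=\|v\|^q$. If $(E,t)$ extends
over $k[[u]]$, the stalk of the extension at the generic point of the
special fibre is the unit ball $\Lambda$ of this norm. A vector bundle
on a regular surface is determined in codimension one, so the
extension is unique.

The numbers $\log\|v\|/\log|u|$ form a finite set modulo $\Z$ which is
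stable under multiplication by $q$, so they are rational. After a
finite extension of $K$ we may assume that $\|v\|=1$ for some $v$.
Then $\varphi$ preserves $\Lambda$, and its reduction $\varphi_0$ on
$\Lambda/u\Lambda$ is not nilpotent. Together $E$ and $\Lambda$ define
a vector bundle $\bar E$ on $C\times\Spec\,k[[u]]$ with an action of
$\cD$. For every $x$, a generator of $\fP_x$ acts injectively on the
completed special fibre, so $\bar E/\bar E\fP_x$ has no $u$-torsion.
It is therefore free of rank one over $(\cD_x/\fP_x)\otimes k[[u]]$,
as this holds generically. By Nakayama's lemma $\bar E$ is locally
free of rank one. The map $t$ extends to
$(\tw{\bar E})^\flat\to\bar E^\flat$. If $\varphi_0$ is injective,
this map is an isomorphism in codimension one, hence everywhere, and
we are done.

Otherwise the image $U$ of a high power of $\varphi_0$ has dimension
$md$ with $0<m<d$, and $\varphi_0$ is bijective on $U$. Let
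$M=(\bar E/u\bar E)\cap U$. As $M$ is saturated,
$\dim L_0(\tw{M})\leq1$. We get an injection $(\tw{M})^\flat\to M$,
and comparing degrees shows that its cokernel has length
$\dim L_0(\tw{M})$. By Lemma \ref{lemInv} and (\ref{eqRec}), the
cokernel is non-zero at some place $x\neq o$. So it has length one,
and $(\tw{M})^\flat\cong M$ at $o$. The numbers $a_i=\dim L_i(M)$ then
satisfy
$$
a_0=0,\qquad a_{r\delta}=a_{r\delta-1}+1,\qquad
a_i=a_{i-1}\quad(i\neq0,r\delta).
$$
Hence $m=\dim M_0/\varpi M_0=\sum_{j=0}^{d-1}a_{j\delta}=s$, which is
prime to $d$. Lemma \ref{lemInv} now gives $e_y=1$ for all
$y\neq o,x$. This contradicts $\#R\geq3$.
\end{proof}

For $I\neq\emptyset$ and a subgroup $H\subset\GL_d(\cO_I)$, put
$X_H=X_I/H$. This is a disjoint union of smooth projective curves. For
$H=\GL_d(\cO_I)$ it is the coarse moduli scheme $X^\cD$ of
$X_\emptyset$; we write $X^\cD_c$ for its part over $c\in\Pic(C)$.

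\begin{prop}\label{propD2}
Let $C=\P^1$, $d=2$ and $R=R'\sqcup\{o,\infty\}$. Let $X^{R'}_o$ be
the fibre over $o$ of the modular curve of $\cD'$-elliptic sheaves
\cite{Pap}, where $D'$ is the quaternion algebra ramified at $R'$. For
suitable choices of $\cD$ and of $\kappa\subset k$, we have
$X^{R'}_o\otimes k\cong X^\cD_c\otimes k$.
\end{prop}
\begin{proof}
This is a twisting argument of the kind used in \cite{Spiess}. Let
$\E=(\cE_i,j,t)$ be a $\cD'$-elliptic sheaf over a $k$-scheme, whose
zero is a point $z\in C(k)$ above $o$. Let $\cE_i'\subset\cE_i$ be
equal to $\cE_i$ outside $o$, and to the image of $t^\delta$ near $o$.
By Morita equivalence, these sheaves give a complete periodic chain of
rank-$2$ lattices at each geometric point above $o$ or $\infty$. Away
from $z$, the map $t$ identifies the chains of $\tw{\E}$ with those of
$\E$, with a shift at $\infty$. At $z$ we have $t(\tw{\cE})=\cE'$, and
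$t(\tw{\cE'})=\varpi\cE$ if $\E$ is supersingular.

Fix a supersingular $\E^0$ over $k$. Its endomorphism algebra is $D$
\cite[\S4]{Pap}. Conjugation by $t$ descends its sheaf of
chain-preserving $\cD'$-linear endomorphisms to an order $\cD$ in $D$.
This order has reduced discriminant $R$, so it is maximal. The sheaf
$E$ of chain-preserving $\cD'$-linear maps from $\E^0$ to $\E$ is
locally free of rank one over $\cD$, and
$f\mapsto t\circ f\circ t^{-1}$ is an isomorphism $\tw{E}\to E$ away
from $z$. At $z$ it maps $\Hom(\tw{\cE'^0},\varpi\,\tw{\cE})$ onto
$\Hom(\cE^0,\cE')$. These are $(\tw{E})^\flat$ and $E^\flat$, if
$\kappa$ is embedded in $k$ by its action on $\cE^0/\cE'^0$ at $z$. So
$E$ is a $\cD$-shtuka, and $E\mapsto E\otimes_\cD\E^0$ is the inverse
construction. Finally, $X^{R'}_o$ classifies the $\E$ up to shift of
the index, and a shift changes $\Nr(E)\in\Pic(\P^1)=\Z$ by one.
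\end{proof}

\section{$\cD$-shtukas over finite fields}\label{SecFin}

Let $(E,t)$ be a $\cD$-shtuka over $k$. The space $V_0=E_0[1/\varpi]$
has dimension $d$ over $k((\varpi))$. It carries the commuting
semilinear bijections
$$
\varphi^n,\qquad \Theta=\varphi^{-r\delta}\Pi,\qquad
\Theta'=\varphi^{s\delta}\Pi.
$$
We use the slope decomposition of \cite[Appendix B]{LRS}.

\begin{lem}\label{lemSlope}
Assume $(E,t)$ is ordinary.
\begin{enumerate}
\item $V_0=V^+\oplus V^-$, where $V^+$ and $V^-$ have dimensions $r$
and $s$, and $\varphi^n$ has slopes $1/r$ and $-1/s$ on them.
\item Among the $\cD$-shtukas with generic fibre $(V,\varphi)$, the
completion of $E$ at $o$ is determined by the volumes of the two
lattices $E_0\cap V^\pm$.
\item If $\End(E,t)=\F_{q^m}$ with $m>1$, then $d=m=2$ and $\delta$ is
even.
\end{enumerate}
\end{lem}
\begin{proof}
We have $E_i=\varphi^iE_0$ for $0\leq i<n$. Put
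$\Lambda=E_{r\delta}\Pi^{-1}\subset V_0$. Then $\Theta\Lambda=E_0$ and
$\Theta'\Lambda=\varphi E_{n-1}$ have colength one in $\Lambda$. They
are distinct, since they give the two lines in (\ref{eqW}). We need
the following remark. If a semilinear bijection $\Psi$ is
topologically nilpotent and $\Psi\Lambda$ has colength one in
$\Lambda$, then the $\Psi^a\Lambda$ are the only $\Psi$-stable
lattices. Indeed, any vector in $\Psi^a\Lambda-\Psi^{a+1}\Lambda$
generates $\Psi^a\Lambda$ under $\Psi$.

We have $\Theta^d=\varpi\varphi^{-rn}$ and
$\Theta'^d=\varpi\varphi^{sn}$. On the part of $V_0$ where $\varphi^n$
has slope $\nu$, the slopes of $\Theta$ and $\Theta'$ are therefore
$(1-r\nu)/d$ and $(1+s\nu)/d$. These are non-negative and not both
zero. The determinants of $\Theta$ and $\Theta'$ have valuation one,
so each operator has positive slope on exactly one part. If there were
only one part, the remark would give $\Theta'\Lambda=\Theta\Lambda$.
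So there are two parts, with $\nu=1/r$ and $\nu=-1/s$. The slope of
$\Theta'$ on the first is $1/r$, and that of $\Theta$ on the second is
$1/s$. This proves (1), and shows that $V^+$ is simple under $\Theta'$
and $V^-$ is simple under $\Theta$.

The Fitting decomposition for $\Theta$ gives
$\Lambda=(\Lambda\cap V^+)\oplus(\Lambda\cap V^-)$. The remark,
applied to the two summands, proves (2).

In (3), $\varphi$ permutes cyclically the $m$ eigenspaces of
$\F_{q^m}$ in $V$. So $V_0$ has $m$ eigenspaces, each of dimension
$d/m$. The operators $\Theta$ and $\Theta'$ shift them by $-r\delta$
and $s\delta$ and preserve $V^\pm$. Hence their multiplicities in
$V^\pm$ are invariant under a shift by $\delta$. It follows that
$m/\gcd(m,\delta)$ divides $r$ and $s$, so $m\mid\delta$. Now $\Theta$
and $\Theta'$ preserve the eigenspaces, so each of $V^\pm$ lies in one
of them. Thus $m=2$ and $r=s=1$.
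\end{proof}

\begin{lem}\label{lemFrob}
Let $(E,t)$ be ordinary and defined over the extension of $\kappa$ of
degree $l$. Let $P$ be the reduced characteristic polynomial of the
linear map $\pi=\varphi^{nl}\in\End_D(V)$. Then $P$ is a separable
irreducible polynomial over $F$. Its roots are units outside $o$. At
$o$, $r$ of them have valuation $l/r$ and $s$ have valuation $-l/s$.
\end{lem}
\begin{proof}
The coefficients lie in $F$ because $\pi$ commutes with $\varphi$.
Outside $o$ the map $\pi$ preserves $E$, and at $o$ we apply Lemma
\ref{lemSlope}. By Lemma \ref{lemSimple} the ring $F[\pi]$ is a field,
so $P$ is a power of an irreducible polynomial. The common
multiplicity of its roots divides $r$ and $s$, so it is $1$.
\end{proof}

\begin{thm}\label{thmIrr}
For $I\neq\emptyset$ and $c\in\Pic_I(C)$, the curve $X_{I,c}$ is
geometrically irreducible.
\end{thm}
\begin{proof}
The curve is non-empty because $\Nr:\fS_I\to\Pic_I(C)$ is onto. We
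first show that every component $Y$ of $X_I\otimes k$ contains a
supersingular point. If not, then $\deg A=\deg B=0$ on $Y$ by
(\ref{eqW}). Let $\pr:C\times Y\to Y$ be the projection. Choose a line
bundle $\cN$ on $C$ such that $R^1\pr_\ast(E\otimes\cN)=0$ and
$\cV=\pr_\ast(E\otimes\cN)$ generates $E\otimes\cN$. Comparing $E$ and
$\tw{E}$ with $E^\flat$ gives
$$
(q-1)\deg\cV=Q^s\deg B-\deg A=0.
$$
For large $J\supset I$, $\cV$ is a subbundle of
$\pr_\ast((E\otimes\cN)|_{J\times Y})$. The latter becomes trivial
when we replace $Y$ by a component of $X_J\otimes k$ above it. Then
$\cV$ is trivial too, having degree zero. So $E\otimes\cN$ defines a
map from $C\times Y$ to a Grassmannian. This map contracts $x\times Y$
for $x\in J(k)$, hence factors through $C\otimes k$. Thus the bundle
$E$ is constant along $Y$. Since $Y$ is proper, the action of $\cD$
and the map $t$ are constant as well. This is impossible, as a
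$\cD$-shtuka has finitely many level-$J$ structures.

We now use Hecke symmetry, in the spirit of \cite{Chai}. Let
$G=\prod'_{v\notin R}G_v$, where $G_v\cong\SL_d(F_v)$ is the group of
elements of reduced norm one in $D_v$. As in \cite[\S7]{LRS}, $G$ acts
on $\varprojlim X_I\otimes k$ by modifying $E$ outside $R$. On the set
$D^\times\bs D^\times(\A)/\prod_{x\in R}\cD_x^\times$ of supersingular
points it acts by right translation. Let $Y=\varprojlim Y_I$ be a
compatible system of components. It contains a supersingular point
$a$, so all the $Y_I$ are defined over $\kappa$. The stabilizer
$\Delta\subset G$ of $Y$ is closed and contains the stabilizer
$\Gamma$ of $a$. By strong approximation \cite{Prasad}, $\Gamma G_v$
is dense in $G$ for each $v\notin R$, and the orbit $aG$ maps onto a
whole fibre of $\Nr:\fS_I\to\Pic_I(C)$. So it is enough to prove that
$\Delta=G$.

Take an ordinary point $y\in Y(k)$, and define its underlying
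$\cD$-shtuka over a finite field as in Lemma \ref{lemFrob}. The
Frobenius of that field preserves $Y$ and sends $y$ to $yg$, where
each $g_v\in\GL_d(\cO_v)$ has the characteristic polynomial of
$\pi^{-1}$. The norm of $\pi$ is a unit everywhere, so lies in
$\F_q^\times$. Fix $v\notin R$. After enlarging the finite field,
$g\in\Delta$ and $g_v\equiv1$ modulo $v$. Then $g'=\lim_jg^{p^{j!}}$
lies in $\Delta$, and $g'_v=1$. Choose $w\notin R\cup\{v\}$ such that
$P$ is separable modulo $w$. Then $g'_w\equiv g_w$ modulo $w$, so
$g'_w$ is not central.

Let $G^v\subset G$ consist of the elements with trivial component at
$v$. The closed subgroup $\Delta\cap G^v$ is normalized by the dense
image of $\Gamma$ in $G^v$, so it is normal in $G^v$. It contains
$g'$, hence the commutators of $g'$ with $G_w$. Proper normal
subgroups of $\SL_d(F_w)$ are central, so $G_w\subset\Delta$. Since
$\Gamma G_w$ is dense, $\Delta=G$.
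\end{proof}

We turn to extra automorphisms. Let $\Phi(a,b;z)$ be the number of
chains of subspaces $0=U_0\subseteq\dots\subseteq U_b=\F_z^a$. Let $m$
divide $d$, and put $d_m=d/m$. For a place $w$ of $F^{(m)}$ above $x$,
let $e_w$ be the index of $D\otimes_FF^{(m)}$ at $w$. Put
$\lambda_w=0$ if $e_w\nmid d_m$, and otherwise
$$
\lambda_w=\Phi\left(\frac{d_m}{e_w},\frac{e_x}{e_w};q_w^{e_w}\right)
\prod_{0<i<d_m,\ e_w\nmid i}(q_w^i-1).
$$
Note that $\lambda_w=1$ if $x\notin R$. Define
\begin{equation}\label{eqMu}
\mu_m=\frac{h_m}{m(q^m-1)h_1}\prod_{i=1}^{d_m-1}\zeta_m(-i)\prod_w\lambda_w,
\end{equation}
with one convention: \textit{if $d=m=2$, then
$\prod_{w\mid o}\lambda_w$ is replaced by $2$.} This changes nothing
when $\delta$ is odd.

\begin{thm}\label{thmMass}
Fix $c\in\Pic(C)$, and consider $\cD$-shtukas over $k$ with
$\Nr(E)=c$. The supersingular ones have mass $\mu_1$. For $m>1$, the
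pairs consisting of a $\cD$-shtuka and an $\F_q$-embedding
$\F_{q^m}\to\End(E,t)$ have mass $\mu_m$ if $m\mid d$, and do not
exist otherwise.
\end{thm}
\begin{proof}
We first count supersingular pairs, for all $m\geq1$, by the transfer
principle of Gekeler \cite{GekelerDiv}; see also \cite{WY2}. They
exist only if $F^{(m)}$ embeds in $D$, that is, if $m\mid d$ and
$e_w\mid d_m$ for all $w$. Fix such an embedding. Its centralizer
$\tD$ has degree $d_m$ over $F^{(m)}$ and local indices $e_w$. By the
Skolem-Noether theorem, the pairs are the right $\cD$-lattices in $D$
which are stable under left multiplication by $\F_{q^m}$, taken modulo
$\tD^\times$.

At $x$, such a lattice is a sum over $w\mid x$ of lattices over
$\cO_w\otimes_{\cO_x}\cD_x$. This order is hereditary, with
$b=e_x/e_w$ indecomposable projective modules. The
$\tD_w^\times$-orbits of lattices are indexed by the multiplicities
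$(a_1,\dots,a_b)$ of these modules, where $\sum a_j=d_m/e_w$. The
stabilizer is the unit group of a hereditary order of type $(a_j)$.
Its index in the unit group of a maximal order is the number of flags
of type $(a_j)$ over the field with $q_w^{e_w}$ elements. These
indices add up to the factor $\Phi$ in $\lambda_w$.

Give volume one to the units of an adelic maximal order of $\tD$. The
fibres of the reduced norm
$\tD^\times\bs\tD^\times(\A)\to\Pic(C^{(m)})$ are translates of each
other, and $\tD$ is a division algebra above $o$. By the mass formula
of Denert and Van Geel \cite{DvG}, \cite[Thm. 1.1]{WY}, each fibre has
volume
$$
\frac1{q^m-1}\prod_{i=1}^{d_m-1}\zeta_m(-i)
\prod_w\prod_{0<i<d_m,\ e_w\nmid i}(q_w^i-1).
$$
The norm $\Pic(C^{(m)})\to\Pic(C)$ has kernel of order $h_m/h_1$, and
its image consists of the classes of degree divisible by $m$. So the
mass of the pairs depends only on $\deg(c)$ modulo $m$, and its sum
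over the $m$ residues is $m\mu_m$. The operation $E\mapsto E\fP_o$
changes $\deg(c)$ by $\delta$. This is prime to $m$, because
$F^{(m)}\otimes_FF_o\subset D_o$ is a field. Hence the mass is $\mu_m$
for every $c$.

By Lemma \ref{lemSlope}, it remains to treat $d=m=2$ with $\delta$
even. Here $F^{(2)}$ does not embed in $D$, so all pairs are ordinary.
Write $E=M\oplus M'$ for the eigenspaces of $\F_{q^2}$, which have
rank $2$. Call $\{i:L_i(M)\neq0\}$ the \textit{type} of $M$ at $o$,
and define types at the other $x\in R$ in the same way. A type at $x$
is a subset of $\Z/2\deg(x)$ containing exactly one of $i$ and
$i+\deg(x)$ for each $i$. The module $M\oplus M'$ is locally free if
and only if the types of $M$ and $M'$ are complementary. As
$D\otimes k$ is split, the modules of rank $2$ with given types form a
torsor under $\Pic(C\otimes k)$.

At $x\in R-o$ we have $\tw{M}\cong M'$, so the type must alternate.
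There are two such types if $\deg(x)$ is odd, and none otherwise. In
the latter case $\mu_2=0$, so assume that all these degrees are odd.
At the cost of a factor $2$, assume also that $L_0(M)\neq0$. The
isomorphisms $L_{i-1}(E)^q\cong L_i(E)$, $i\neq0,\delta$, exchange the
eigenspaces. So the type of $M$ at $o$ is
$$
\{0,2,\dots,\delta-2\}\cup\{\delta+1,\delta+3,\dots,2\delta-1\},
$$
and $t$ consists of isomorphisms $(\tw{M})^\flat\cong M'$ and
$\tw{M'}\cong M^\flat$. The pair is thus determined up to isomorphism
by $M$, which is subject only to
$\tw{((\tw{M})^\flat)}\cong M^\flat$. The two sides have the same
types and the same degree. By Lang's theorem the solutions form a
torsor under $\Pic(C^{(2)})$, and this group acts on $c$ through the
norm. We obtain $2^{\#R}$ torsors in all, and each pair has $q^2-1$
automorphisms. Using $E\mapsto E\fP_x$ for some $x\in R-o$, we find as
before that the mass is $2^{\#R-1}h_2/((q^2-1)h_1)=\mu_2$.
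\end{proof}

\section{Genus formula}\label{SecGen}

We first compute the genus at principal level, and then descend by the
Riemann-Hurwitz formula. Let $I\neq\emptyset$.

\begin{thm}\label{thmGenI}
The curve $X_{I,c}$ has $N=(q-1)\cdot\#\SL_d(\cO_I)\cdot\mu_1$
supersingular points, and $2g(X_{I,c})-2=\rho N$.
\end{thm}
\begin{proof}
By Theorem \ref{thmMass}, there are $\#\GL_d(\cO_I)\cdot\mu_1$
supersingular points above a class in $\Pic(C)$. The curves $X_{I,c}$
above this class form a torsor under $\cO_I^\times/\F_q^\times$, and
$\GL_d(\cO_I)$ permutes them transitively through the determinant.
This gives $N$. The Hasse invariant has simple zeros, so
$(Q^r-1)\deg A=N$. Taking determinants in (\ref{eqW}) gives
$(Q^s-1)\deg B=-N$. By Theorem \ref{thmMod},
$\deg\Omega^1=\deg A-\deg B=\rho N$, and by Theorem \ref{thmIrr} this
degree is $2g-2$.
\end{proof}

For a monic irreducible polynomial $P\in\F_q[Z]$, $P\neq Z$, of degree
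dividing $d$, choose $\gamma_P\in\GL_d(\F_q)$ with minimal polynomial
$P$. For $H\subset\GL_d(\cO_I)$ and $m\mid d$, put
$$
f_m(H)=\frac1{[\cO_I^\times:\F_q^\times\det H]}\sum_{\deg P=m}
\#\{\text{fixed points of $\gamma_P$ on }\GL_d(\cO_I)/H\}.
$$
For $H=\GL_d(\cO_I)$ this is simply the number of such polynomials of
degree $m$.

\begin{thm}\label{thmGen}
Let $H$ be any subgroup of $\GL_d(\cO_I)$. Every connected component
$Y$ of $X_H$ is a smooth, projective, geometrically irreducible curve
over $\kappa$, and
$$
2g(Y)-2=\left(\frac1{Q^r-1}+\frac1{Q^s-1}\right)f_1(H)\,\mu_1
-\sum_{m\mid d,\ m>1}f_m(H)\,\mu_m,
$$
with $\mu_m$ as in \textup{(\ref{eqMu})}. If $d\geq3$ or $\delta$ is
odd, then $Y$ has exactly $\sum_{m\mid d}f_m(H)\mu_m$ supersingular
points.
\end{thm}
\begin{proof}
By Theorem \ref{thmIrr}, $Y$ is the image of a geometrically
irreducible curve $X_{I,c}$. A point $y\in Y(k)$ is a $\cD$-shtuka
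with an $H$-orbit of level structures. Its automorphism group
$\Aut(y)$ is isomorphic to the stabilizer in $H$ of a point above $y$,
and has order prime to $p$ by Lemma \ref{lemSimple}. By Theorem
\ref{thmMass}, $\Aut(y)=H\cap\F_q^\times$ for almost all $y$. Let
$\epsilon$ be the order of this last group. The covering
$X_{I,c}\to Y$ is tame, of degree
$\#\{h\in H:\det h\in\F_q^\times\}/\epsilon$. Dividing $N$ by this
degree gives
$$
\frac{\epsilon\cdot[\GL_d(\cO_I):H]}{[\cO_I^\times:\F_q^\times\det H]}\,\mu_1
=f_1(H)\mu_1.
$$
Theorem \ref{thmGenI} and the Riemann-Hurwitz formula therefore give
$$
\rho f_1(H)\mu_1=2g(Y)-2+\sum_{y\in Y(k)}\left(1-\frac{\epsilon}{\#\Aut(y)}\right).
$$

The sum is the mass of the pairs $(y,a)$ with
$a\in\Aut(y)-\F_q^\times$. Fix the minimal polynomial $P$ of $a$, of
degree $m>1$. Such a pair consists of a $\cD$-shtuka, an embedding of
$\F_q[Z]/P$ in its endomorphism field, and an $a$-stable $H$-orbit of
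level structures which lies on $Y$. The first two data have mass
$\mu_m$. The eigenspaces of $a$ in $E$ have equal ranks, so $a$ acts
on the level structures by a conjugate of $\gamma_P$. The centralizer
of $\gamma_P$ is $\GL_{d/m}(\cO_I\otimes\F_{q^m})$, and the
determinant maps it onto $\cO_I^\times$. Hence the stable $H$-orbits
are equally distributed among the $[\cO_I^\times:\F_q^\times\det H]$
components above a class in $\Pic(C)$. So the sum equals
$\sum_{m>1}f_m(H)\mu_m$.

Finally, the sum of $\epsilon/\#\Aut(y)$ over the supersingular $y$ is
$f_1(H)\mu_1$. The last claim follows from this and Lemma
\ref{lemSlope}(3).
\end{proof}

\begin{cor}
Let $d$ be prime. Put $\wp=0$ if $d$ divides the degree of a place in
$R$ (in $R-o$, if $d=2$), and $\wp=1$ otherwise. Then the genus of
$X^\cD_c$ is given by \textup{(\ref{eqPrime})}.
\end{cor}
\begin{proof}
Here $f_1=q-1$ and $f_d=(q^d-q)/d$. For $m=d$, a place $x\in R$
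contributes $\Phi(1,d;q_w)=d$ to $\prod_w\lambda_w$ if $d\nmid\deg(x)$,
and $0$ otherwise, subject to the convention at $o$.
\end{proof}

In the situation of Proposition \ref{propD2} we have $h_1=h_2=1$ and
$\zeta_F(-1)=1/((q-1)(q^2-1))$, and (\ref{eqPrime}) becomes
$$
2g-2=\frac2{q^2-1}\prod_{x\in R'}(q_x-1)-\wp\cdot2^{\#R'}\cdot\frac q{q+1}.
$$
This is the main theorem of \cite{Pap}.

\section{Series of curves with many points}\label{SecAsy}

Drinfeld and Vladut \cite{DV} proved that
$\limsup\#Y(\kappa)/g(Y)\leq\sqrt{\#\kappa}-1$ for any series of
curves over $\kappa$ of growing genus. The towers of \cite{BBGS} have
limit at least $2/\rho$, which equals this upper bound when $d=2$. We
show that varying the algebra gives exactly the limit $2/\rho$. For
$d\geq3$ the upper estimate does not follow from \cite{DV}, so we have
to count the ordinary points. Put $\deg(R)=\sum_{x\in R}\deg(x)$.

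\begin{thm}\label{thmAsy}
Fix $C$, $o$, $d$, $r$ and a finite extension $\kappa'$ of $\kappa$,
possibly $\kappa$ itself. Let $D$ vary, and for each $D$ let $Y$ be a
component of any of the curves $X_H$. Then
$$
\lim_{\deg(R)\to\infty}\frac{\#Y(\kappa')}{g(Y)}
=2\left(\frac1{Q^r-1}+\frac1{Q^s-1}\right)^{-1}.
$$
\end{thm}
\begin{proof}
Write $c_0$ for constants independent of $D$. As $C$ is fixed,
$\#R=o(\deg(R))$. Put
$\mathfrak d=\prod_xq_x^{d^2(1-1/e_x)/2}\geq q^{\deg(R)}$. Since
$\Phi(a,b;z)\leq c_0z^{a^2(1-1/b)/2}$, formula (\ref{eqMu}) gives
$$
\mu_1\geq c_0^{-\#R}\,\mathfrak d,\qquad
\mu_m\leq c_0^{\#R}\,\mathfrak d^{1/m}.
$$
So $X^\cD_c$ has $o(\mu_1)$ points with extra automorphisms. The curve
$Y$ is a tame covering of some $X^\cD_c$, of degree $j$ say, and is
unramified outside these points. Hence $Y$ has
$(1+o(1))j(q-1)\mu_1$ supersingular points, all rational over
$\kappa$, and $2g(Y)-2=(1+o(1))\rho j(q-1)\mu_1$. It is now enough to
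show that $X^\cD_c(\kappa')$ has at most $c_0^{\#R}$ ordinary points
without extra automorphisms.

Such a point comes from a $\cD$-shtuka over $\kappa'$, because
$H^2(\kappa',\F_q^\times)=0$. Let $l=[\kappa':\kappa]$. The polynomial
$P$ of Lemma \ref{lemFrob} has coefficients in the finite set
$H^0(C,\cO_C(l\cdot o))$, so we may fix $P$ and the field
$\tf=F[\pi]$. The space $V$ is a module over the central simple
$\tf$-algebra
$$
\big((\tf\otimes_{\F_q}\kappa')[\varphi]/(\varphi^{nl}-\pi)\big)\otimes_FD^{\mathrm{op}},
$$
so it is determined by its dimension. Our $\cD$-shtukas are therefore
lattices in a fixed $(V,\varphi)$, and the ideles of $\tf$ act on the
set of these lattices.

At $o$, Lemma \ref{lemSlope}(2) shows that there are at most $rs$
local orbits, and that the units act trivially. At $x\neq o$, take
$\varphi$-invariants over $k$. The local lattices become
$\cO_x[\pi]\otimes\cD_x$-lattices in a module with endomorphism
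algebra $\tf\otimes_FF_x$, and $\cO_x[\pi]^\times$ fixes each of them.
If $x$ does not divide the discriminant of $P$, this order is
hereditary, and there are at most $e_x^d$ orbits. At the finitely many
other places there are at most $c_0$ orbits, by the Jordan-Zassenhaus
theorem and the finiteness of the possibilities for $D_x$. So there
are at most $c_0^{\#R}$ idelic orbits, and all stabilizers contain a
fixed compact open subgroup. The class $c$ determines $\deg E$. By the
finiteness of the ray class groups of degree zero, each orbit contains
at most $c_0$ lattices of that degree modulo $\tf^\times$.
\end{proof}

The table gives some examples without level structure. Here $C=\P^1$,
$q=2$ and $\deg(o)=1$, so the supersingular points are rational over
$\F_{2^d}$.

\begin{center}
\begin{tabular}{cccccc}
\hline\hline
$d$ & $r$ & degrees of places in $R$ & genus & \# supersingular points & $2/\rho$\\
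\hline
3 & 1 & $(1,1,1)$ & 0 & 3 & $3/2$\\
3 & 1 & $(1,1,2)$ & 4 & 9 & $3/2$\\
3 & 1 & $(1,1,3)$ & 43 & 63 & $3/2$\\
5 & 2 & $(1,1,1)$ & 1 & 15 & $21/5$\\
5 & 2 & $(1,1,2)$ & 5551 & 23325 & $21/5$\\
7 & 3 & $(1,1,1)$ & 505 & 4851 & $105/11$\\
\hline\hline
\end{tabular}
\end{center}

\end{document}
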